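\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Universality of martingale optimal transport in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line, martingale optimal transport is stable and its optimizers are characterized by monotonicity. In higher dimensions, counterexamples are known for particular costs.

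We show that from dimension two on the problem is universal. Fix any continuous cost for which the problem is not trivial, for instance $|x-y|$. Then every linear program over a metrizable compact convex set is isomorphic to a martingale transport problem with this cost and a fixed first marginal. The same holds for families of programs. Consequently, every bounded lower semicontinuous function is a value function up to scaling and translation, no condition on null sets characterizes optimality, and relaxations of the martingale constraint converge arbitrarily slowly.

We also prove that, for each such cost, stability and sufficiency of monotonicity fail for marginals with smooth compactly supported densities. This settles, for all continuous costs, the sufficiency problem left open by Backhoff-Veraguas and Pammer. For weak transport we show that monotonicity is sufficient for upper Carath\'eodory costs with an integrable bound, and that the bound cannot be dropped.

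\medskip
\noindent\emph{Keywords: martingale transport, universality, stability, monotonicity, weak transport, parallel redrawing.}
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mu,\nu$ be compactly supported probability measures on $\R^d$ and let $c\colon\R^d\times\R^d\to\R$ be continuous. Classical optimal transport minimizes $\pi(c):=\int c\,d\pi$ over the set $\Pi(\mu,\nu)$ of couplings. This is a very special linear program. Its value depends continuously on the marginals, and by cyclical monotonicity a coupling can be tested for optimality on finitely many points at a time \cite{Vi09}.

Backhoff-Veraguas and Pammer \cite{BP22} studied these two properties for martingale transport and for weak transport. They proved stability of martingale transport on the line. They left open whether their approach, and in particular the sufficiency of monotonicity, extends to higher dimensions. In this article we show that, already in the plane and for any fixed non-trivial cost, martingale transport contains every linear program over a metrizable compact convex set.

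\subsection{Universality of martingale optimal transport}

Let $\Pi_M(\mu,\nu)$ consist of the couplings whose disintegration satisfies $\int y\,\pi_x(dy)=x$ for $\mu$-a.e.\ $x$. By Strassen's theorem this set is non-empty iff $\mu$ and $\nu$ are in convex order. We consider
\begin{equation}\tag{MOT}\label{MOT}
V_c(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\pi(c).
\end{equation}
We call $c$ \emph{trivial} if $c(x,y)=f(x)+g(y)+\Delta(x)\cdot(y-x)$ with continuous $f,g,\Delta$. In that case all elements of $\Pi_M(\mu,\nu)$ have the same cost $\mu(f)+\nu(g)$. The costs $\pm|x-y|^p$ with $0<p\neq2$ are non-trivial.

\begin{definition}
Let $\alpha$ be a finitely supported non-negative measure on $\R^d\times\R^d$. A \emph{competitor} of $\alpha$ is a non-negative measure $\alpha'$ with the same marginals and the same conditional barycenters $\int y\,\alpha_x(dy)$.

A set $\Gamma\subseteq\R^d\times\R^d$ is \emph{$c$-monotone} if $\alpha(c)\le\alpha'(c)$ for every $\alpha$ finitely supported on $\Gamma$ and every competitor $\alpha'$. It is \emph{rigid} if such an $\alpha$ has no competitor but itself. A martingale coupling is $c$-monotone if it is concentrated on a $c$-monotone set.
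\end{definition}

This is the $(c,\mathcal F_M)$-monotonicity of \cite{BP22}. Optimizers of \eqref{MOT} are $c$-monotone in every dimension \cite[Theorem 1.4]{BG19}. A rigid set is monotone for all costs at once.

Throughout, compact convex sets are subsets of Hausdorff locally convex spaces. Our main result is the following.

\begin{theorem}[MOT universality]\label{thm:univ}
Let $d\ge2$ and let $c$ be continuous and non-trivial. There exist a compactly supported probability measure $\mu$, a bounded countable rigid set $\Gamma\subseteq\R^d\times\R^d$ and $\kappa_0\in\R$ with the following properties. Let $K$ be any non-empty metrizable compact convex set and let $\phi\colon K\to\R$ be continuous and affine.
\begin{enumerate}[label=(\alph*)]
\item There are a compactly supported probability measure $\nu$, a number $\kappa_1>0$ and an affine homeomorphism $\Phi\colon K\to\Pi_M(\mu,\nu)$ such that
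\begin{equation}\label{eq:univ}
\int c\,d\Phi(k)=\kappa_0+\kappa_1\phi(k),\qquad k\in K.
\end{equation}
Each $\Phi(k)$ is concentrated on $\Gamma$ and charges every point of $\Gamma$.
\item Let $T$ be a compact metric space. Let $K_t\subseteq K$, $t\in T$, be non-empty convex sets such that $\{(t,k):k\in K_t\}$ is closed. Then there are $\nu_t$ and $\Phi_t\colon K_t\to\Pi_M(\mu,\nu_t)$ as in (a), with $\kappa_1$ independent of $t$, such that $t\mapsto\nu_t$ and $(t,k)\mapsto\Phi_t(k)$ are continuous in total variation.
\end{enumerate}
\end{theorem}

Thus the set of \emph{all} martingale couplings between two planar measures can be a round disc, the Poulsen simplex, or the set of invariant measures of any continuous map of a compact metric space. It can also be the feasible set of a martingale transport problem with compactly supported marginals and any number of assets and periods.

For the next statement let $V_c^\epsilon(\mu,\nu)$ be the infimum of $\pi(c)$ over all $\pi\in\Pi(\mu,\nu)$ with $\int|\int y\,\pi_x(dy)-x|\,\mu(dx)\le\epsilon$. This relaxation underlies the numerical scheme of Guo and Ob{\l}\'oj \cite{GO19}. By compactness, $V_c^\epsilon\to V_c$ as $\epsilon\to0$.

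\begin{corollary}\label{cor:univ}
Let $c,\mu,\kappa_0$ be as in Theorem \ref{thm:univ}.
\begin{enumerate}[label=(\alph*)]
\item For every bounded lower semicontinuous function $g$ on a compact metric space $T$ there are $\kappa_1>0$ and a family $(\nu_t)_{t\in T}$, continuous in total variation, with
\[V_c(\mu,\nu_t)=\kappa_0+\kappa_1g(t),\qquad t\in T.\]
\item There is $\nu$ such that $\Pi_M(\mu,\nu)$ is infinite, all its elements are $c$-monotone and have the same null sets, and only one of them is optimal.
\item For every non-decreasing $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ there is $\nu$ with $\Pi_M(\mu,\nu)\ne\emptyset$ and
\[V_c(\mu,\nu)-V_c^\epsilon(\mu,\nu)\ge\omega(\epsilon)\quad\text{for all small }\epsilon>0.\]
\end{enumerate}
All these measures are supported in one compact set.
\end{corollary}

The function $t\mapsto V_c(\mu,\nu_t)$ is always bounded and lower semicontinuous for such families, so (a) describes its regularity completely.

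The restriction $d\geq 2$ is necessary. On the line \eqref{MOT} is stable \cite{BP22,Wi23} and monotonicity is sufficient \cite{BJ16,Gr16}. Moreover, by Beiglb\"ock, Nutz and Touzi \cite{BNT17}, there is then a set, depending on $\mu,\nu,c$, such that a martingale coupling is optimal iff it is concentrated on this set. By (b), no such set need exist in the plane.

Br\"uckerhoff and Juillet \cite{BrJ22} discovered that stability can fail for $d\ge2$. The closest earlier work is that of Beiglb\"ock, Hasenbichler and Pammer \cite{BHP26}. They show that the Jensen gap of a non-integrable convex function can depend on the martingale coupling. They deduce that, for the non-linear martingale Benamou--Brenier cost, monotonicity is not sufficient and stability fails in total variation, even for irreducible marginals. In the positive direction, Ercan \cite{Er26} and Mattesini and Wiesel \cite{MW26} prove stability under quantitative irreducibility assumptions.

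Theorem \ref{thm:univ} has a finite-dimensional precursor in a different setting. De Loera and Onn \cite{DO06} showed that every rational polytope is a three-way transportation polytope with prescribed line sums.

\subsection{Monotonicity and stability for smooth marginals}

The measures in Theorem \ref{thm:univ} are atomic. Our second result shows that regularity of the marginals restores neither of the two classical properties, whatever the cost.

\begin{theorem}[Smooth marginals]\label{thm:smooth}
For $d\ge2$ and continuous $c$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $c$ is trivial.
\item Every $c$-monotone martingale coupling whose marginals have $C_c^\infty$ densities is optimal.
\item $V_c(\mu^n,\nu^n)\to V_c(\mu,\nu)$ whenever $\mu^n,\nu^n$ are in convex order and have smooth densities, supported in a fixed compact set, which converge uniformly with all derivatives to the densities of $\mu,\nu$.
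\end{enumerate}
\end{theorem}

This covers the costs $\pm|x-y|$ studied by Ghoussoub, Kim and Lim \cite{GKL19}. As in \cite{BHP26}, the proof uses an infinite chain of cells of a non-integrable convex function, and it obtains instability by truncation. The new points are that the cells can be pulled apart, which leaves room for smoothing, and that the cost can be prescribed.

\subsection{Monotonicity in optimal weak transport}

Let $X,Y$ be Polish, $r\ge1$, $\mu\in\mathcal P(X)$ and $\nu\in\mathcal P_r(Y)$, where $\mathcal P_r(Y)$ carries the Wasserstein distance $\mathcal W_r$. The weak transport problem of \cite{GRST17} is
\begin{equation}\tag{WOT}\label{WOT}
\inf_{\pi\in\Pi(\mu,\nu)}\int C(x,\pi_x)\,\mu(dx).
\end{equation}
A coupling $\pi$ is \emph{$C$-monotone} if there is a $\mu$-full set such that $\sum_iC(x_i,\pi_{x_i})\le\sum_iC(x_i,q_i)$ for all $x_1,\dots,x_N$ in this set and all probability measures $q_i$ with $\sum_iq_i=\sum_i\pi_{x_i}$.

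Sufficiency of this condition was proved in \cite{BBP19,BP22} under continuity assumptions; see also \cite{BJMP23} for weak martingale transport on the line. In \cite[Section 5]{BP22} it is conjectured that upper semicontinuity in the second argument is the regularity needed. We confirm this under an integrable bound.

\begin{theorem}[WOT sufficiency]\label{thm:wot}
Let $C\colon X\times\mathcal P_r(Y)\to[0,\infty)$ be Borel and upper semicontinuous in its second argument. Suppose that $C(x,p)\le a(x)+p(b)$ with non-negative Borel functions $a\in L^1(\mu)$, $b\in L^1(\nu)$. Then every $C$-monotone $\pi\in\Pi(\mu,\nu)$ is optimal for \eqref{WOT}.
\end{theorem}

Without the bound the conclusion fails even for continuous convex costs; see Example \ref{ex:wot}.

\subsection{Martingale couplings and parallel redrawings}

We describe the idea behind Theorem \ref{thm:univ}. Tile the plane by polygons on which a family of convex functions is affine. Put at most one atom of $\mu$ inside each polygon, and put $\nu$ on the vertices. As in the theory of irreducible pavings \cite{DT19,GKL19}, if one martingale coupling respects the polygons, then all do. Different couplings can still exchange mass through shared vertices.

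We show that these exchanges correspond to \emph{parallel redrawings} of the tiling, that is, to displacements of the vertices which preserve the direction of every edge. This notion comes from rigidity theory \cite{Wh96}. For a suitable periodic tiling there is one free parameter per point of $\Z^2$. Deleting atoms imposes linear equations on the parameters, and positivity of the coupling imposes inequalities. With the equations we build a circuit which evaluates every integer linear form of a sequence $z\in\R^\N$. The weights of $\nu$ then prescribe an upper bound for each form.

\subsection{Outline}

Section \ref{sec:univ} proves Theorem \ref{thm:univ} and Corollary \ref{cor:univ}. Sections \ref{sec:smooth} and \ref{sec:wot} prove Theorems \ref{thm:smooth} and \ref{thm:wot}. These three sections are independent of each other, also in their notation. Section \ref{sec:epi} contains an example and closing remarks. The appendix proves a lemma on non-trivial costs.

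\section{Universality of martingale optimal transport}\label{sec:univ}

We write $\N=\{1,2,\dots\}$, $\R_+=[0,\infty)$, and $\|\cdot\|$ for the total variation norm. The notation $\Pi_M$ is also used for finite measures of equal mass. A signed measure is \emph{balanced} if its mass and its first moment vanish. For a parallelogram $P$, let $\chi_P$ be the balanced measure with alternating weights $\pm1$ on its vertices. It is defined up to sign.

\subsection{Exchanges on a periodic tiling}

Points $p\in\Z^2$ are called \emph{sites}. Consider the grid lines $\{y_1=6i\}$, $\{y_2=6i\}$, $i\in\Z$, and the boundaries of the diamonds
\[D_p:=\{y\in\R^2:|y-6p|_1\le4\},\qquad p\in\Z^2.\]
They cut the plane into closed convex polygons, called \emph{cells}, which meet edge to edge. Each \emph{box} $6p+[0,6]^2$ consists of four triangles, four pentagons and a central square $S_p$; see Figure \ref{fig}.

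The vertices are the points $6p$, the tips $6p\pm4e_i$ of the diamonds, and the crossings of two diamonds. For adjacent sites $p,q$ let $v_{pq}:=4p+2q$. This is the tip of $D_q$ next to $6p$, and it belongs to two triangles and two pentagons.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.6]
\fill[gray!25] (3,1)--(5,3)--(3,5)--(1,3)--cycle;
\draw[thick] (0,0) rectangle (6,6);
\draw (4,0)--(0,4) (2,0)--(6,4) (0,2)--(4,6) (6,2)--(2,6);
\node at (3,3) {$S_p$};
\fill (0,0) circle (3pt) node[below] {$6p$};
\fill (6,0) circle (3pt) node[below] {$6q$};
\fill (2,0) circle (3pt) node[below] {$v_{pq}$};
\fill (4,0) circle (3pt) node[below] {$v_{qp}$};
\end{tikzpicture}
\caption{One box. For $p=0$ the square $S_p$ has vertices $(3,1)$, $(5,3)$, $(3,5)$, $(1,3)$.}\label{fig}
\end{figure}

\begin{definition}
An \emph{exchange} is a family $\sigma=(\sigma_F)$, indexed by the cells, such that $\sigma_F$ is a balanced measure on the vertices of $F$, $\sum_F\sigma_F=0$, and $\sigma_F=0$ unless $F\subseteq\R_+^2$.
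\end{definition}

The sum is locally finite, so no summability is required. On triangles $\sigma_F=0$ automatically. An \emph{array} is a function $s\colon\Z^2\to\R$ vanishing off $\N^2$. We put
\[\square_ps:=s_p+s_{p+e_1+e_2}-s_{p+e_1}-s_{p+e_2}.\]

\begin{lemma}\label{lem:redraw}
There is a linear map $s\mapsto\sigma[s]$ from the arrays onto the exchanges such that:
\begin{enumerate}[label=(\roman*)]
\item $\|\sigma_F[s]\|$ is at most a universal constant times the maximum of $|s_p|$ over the four corners $6p$ of the box containing $F$;
\item $\sigma_F[s](\{v_{pq}\})=\pm\frac12(s_p+2s_q)$ for both pentagons $F$ containing $v_{pq}$;
\item $\sigma_{S_p}[s]=\frac14(\square_ps)\,\chi_{S_p}$ for a suitable sign of $\chi_{S_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{redrawing} we mean a map $U$ from the vertices to $\R^2$ which vanishes outside $(0,\infty)^2$ and satisfies, for each edge $e=[v,v']$,
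\begin{equation}\label{eq:redraw}
U(v')-U(v)=w(e)(v'-v)\quad\text{for some }w(e)\in\R.
\end{equation}
Given a redrawing, set
\begin{equation}\label{eq:sigmaw}
\sigma_F:=\sum_{e=(v,v')}w(e)(\delta_{v'}-\delta_v),
\end{equation}
where the sum runs over the edges of $F$, oriented counterclockwise. This measure is balanced by \eqref{eq:redraw}. Each edge is traversed once in each direction, so $\sigma$ is an exchange.

Conversely, let $\sigma$ be an exchange. For a vertex $v$ of $F$, let $e^-$ and $e^+$ be the edges of $F$ entering and leaving $v$. Join the midpoint of $e^+$ to that of $e^-$ by an arc with label $\sigma_F(\{v\})$. These arcs form a planar graph with one face for each cell and one for each vertex. The boundary of each face is a directed cycle. Its labels sum to $\sigma_F(\R^2)=0$ in the first case and to $\sum_F\sigma_F(\{v\})=0$ in the second.

Since the plane is simply connected, there is a function $w$ on the edges with $w(e^-)-w(e^+)=\sigma_F(\{v\})$ for all $F$ and $v$. This is \eqref{eq:sigmaw}. The cells not contained in $\R_+^2$ have $\sigma_F=0$ and are connected through their edges. Hence $w$ is constant on their edges, and we take this constant to be $0$. The sum of $w(e)(v'-v)$ around a cell $F$ is the first moment of $\sigma_F$, so it vanishes. Using simple connectivity again, we obtain a redrawing $U$ with \eqref{eq:redraw}.

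We now determine all redrawings. By \eqref{eq:redraw}, the component of $U$ normal to a grid line is constant along that line. It is therefore $0$, because the line leaves the quadrant. Likewise $n\cdot U$ is constant along a side of $D_p$ with outer normal $n\in\{\pm1\}^2$. At a tip, $U$ is parallel to the grid line through it, so the two sides meeting there have the same constant. Thus there is a number $s_p$ with
\begin{equation}\label{eq:U}
U(6p)=0,\qquad U(6p\pm4e_i)=\pm s_pe_i,\qquad n\cdot U=s_p\ \text{ on the sides of }D_p.
\end{equation}
If $p\notin\N^2$, then $D_p$ has a tip outside the quadrant, and $s_p=0$. Conversely, for any array $s$, \eqref{eq:U} defines $U$ at every vertex, and this $U$ is a redrawing. Let $\sigma[s]$ be its exchange.

Property (i) is clear by periodicity. By symmetry, (ii) and (iii) need only be checked in the box $[0,6]^2$. The edges from $(0,0)$ to $(2,0)$, from $(2,0)$ to $(3,1)$, from $(3,1)$ to $(1,3)$, and from $(3,1)$ to $(5,3)$ have, respectively,
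\[w=-\frac{s_{10}}2,\qquad w=\frac{s_{00}+s_{10}}2,\qquad w=-\frac{s_{10}+s_{01}}4,\qquad w=-\frac{s_{00}+s_{11}}4.\]
The difference of the first two values gives (ii), and that of the last two gives (iii).
\end{proof}

\subsection{A linear circuit}

Let $Q:=[-1,1]^\N\subseteq\R^\N$, with the product topology. An \emph{integer vector} is a finitely supported element of $\Z^\N$.

\begin{lemma}\label{lem:circuit}
There are a set $\mathcal A$ of ordered pairs of adjacent sites, a set $\mathcal B\subseteq4\N\times\N$, and a linear map $z\mapsto s(z)$ from $\R^\N$ onto the set of arrays solving
\begin{equation}\label{eq:system}
s_p+2s_q=0\quad\text{for }(p,q)\in\mathcal A,\qquad \square_ps=0\quad\text{for }p\in\mathcal B,
\end{equation}
such that:
\begin{enumerate}[label=(\roman*)]
\item $s_p(z)$ depends on finitely many coordinates of $z$, and $|s_p(z)|\le2^{1-|p|_1/6}$ for $z\in Q$;
\item $\square_{(4m+2,0)}s(z)=\frac34(-8)^{-m}\br{a_m,z}$ for $m\in\N$, where the $a_m$ are integer vectors with $|a_m|_1\le2^m$, among which every integer vector occurs infinitely often;
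\item $\square_{(6,3)}s(z)=\frac3{16}z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For sequences $\xi=(\xi_0,\xi_1,\dots)$ let $E_{i,j}$ be the operation which adds $\xi_j$ to $\xi_i$. Since $E_{0,j+1}$ is a commutator of $E_{0,j}$ and $E_{j,j+1}$, for each integer vector $a$ some word in the $E_{j,j+1}^{\pm1}$ adds $\br{a,(\xi_1,\xi_2,\dots)}$ to $\xi_0$.

List the integer vectors, each infinitely often. Concatenate their words, following each word by its inverse. This gives a sequence $G_m=E_{j_m,j_m+1}^{\pm1}$, $m\in\N$. By inserting enough pairs $E_{0,1}E_{0,1}^{-1}$ before each word, we arrange that $j_m\le m-1$. Put
\[\xi^0:=(0,z_1,z_2,\dots),\qquad \xi^m:=G_m\xi^{m-1},\]
and define $a_m$ by $\xi_0^m=\br{a_m,z}$. Every integer vector occurs infinitely often. For $z\in Q$ we have $|\xi^m|_\infty\le2^m$, so $|a_m|_1\le2^m$. Moreover $\xi^{m-1}_m=z_m$.

We realize this recursion on horizontal wires. For $m\in\N$, $0\le j\le m$ and $0\le r\le4$ write
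\[[m,j,r]:=(4m+r,\,2j+1)\in\N^2,\]
so that $[m,j,4]=[m+1,j,0]$. Let $\tau_m:=(4m,2j_m+2)$ if $G_m$ has exponent $+1$, and $\tau_m:=(4m+1,2j_m+2)$ otherwise. Call the sites $\tau_m$ and $[m,j,r]$, with the exception of $[1,0,0]$, \emph{active}. All other sites of $\Z^2$ are \emph{idle}. We impose
\begin{align}
s_p+2s_q&=0&&\text{for all adjacent idle sites }p,q,\label{c1}\\
s_{\tau_m+e_2}+2s_{\tau_m}&=0&&\text{for }m\in\N,\label{c2}\\
\square_{[m,j,0]}s&=0&&\text{for }m\in\N,\ 0\le j\le m,\label{c3}\\
s_{[m,j,r]}+2s_{[m,j,r+1]}&=0&&\text{for }m\in\N,\ 0\le j\le m,\ r=1,2,3.\label{c4}
\end{align}

Every idle site has an idle horizontal neighbour. Indeed, in an odd row the idle sites form a left half-line or the whole row, and in an even row all columns congruent to $2$ or $3$ modulo $4$ are idle. As \eqref{c1} is imposed for both orders of $p,q$, it says exactly that $s$ vanishes at the idle sites.

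Given this, \eqref{c2} determines $s_{\tau_m}$, and \eqref{c3} becomes
\[s_{[m,j,1]}=s_{[m,j,0]}\quad(j\ne j_m),\qquad s_{[m,j_m,1]}=s_{[m,j_m,0]}\pm\tfrac12s_{[m,j_m+1,0]},\]
where the sign is the exponent of $G_m$. Finally \eqref{c4} gives $s_{[m+1,j,0]}=-\frac18s_{[m,j,1]}$. Hence the values $s_{[m,m,0]}$, $m\in\N$, are free and determine the solution. Writing them as $(-8)^{-m}2^mz_m$, we find by induction
\[s_{[m,j,0]}=(-8)^{-m}2^j\xi_j^{m-1},\qquad s_{[m,j,r]}=(-2)^{1-r}(-8)^{-m}2^j\xi_j^m\quad(1\le r\le4).\]

For $z\in Q$, the active sites $p$ in columns $4m,\dots,4m+3$ satisfy $|s_p|\le2^{-m}$ and $|p|_1\le6m+4$. This gives (i). Properties (ii) and (iii) follow from
\[\square_{(4m+2,0)}s=s_{[m,0,3]}-s_{[m,0,2]},\qquad\square_{(6,3)}s=s_{[1,1,2]}-s_{[1,1,3]}.\qedhere\]
\end{proof}

\subsection{From exchanges to martingale couplings}

Let $\mathcal V$ be the set of vertices in $\R_+^2$ other than the $v_{pq}$ with $(p,q)\in\mathcal A$. Let $\mathcal F$ be the set of pentagons and squares in $\R_+^2$ other than the $S_p$ with $p\in\mathcal B$. Write $\sigma(z):=\sigma[s(z)]$. By Lemmas \ref{lem:redraw} and \ref{lem:circuit},
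\begin{equation}\label{eq:allex}
\begin{gathered}
\text{the exchanges which vanish for $F\notin\mathcal F$ and charge only $\mathcal V$}\\
\text{are exactly the $\sigma(z)$, $z\in\R^\N$.}
\end{gathered}
\end{equation}
The squares $R_m:=S_{(4m+2,0)}$ and $F_*:=S_{(6,3)}$ belong to $\mathcal F$. With $\gamma_m:=\frac3{16}8^{-m}$ and suitable signs of $\chi_m:=\chi_{R_m}$ and $\chi_{F_*}$, we have
\begin{equation}\label{eq:readout}
\sigma_{R_m}(z)=\gamma_m\br{a_m,z}\chi_m,\qquad\sigma_{F_*}(z)=\tfrac3{64}z_1\chi_{F_*}.
\end{equation}
The numbers $B_F:=e^{-\operatorname{dist}(0,F)}+\sup_{z\in Q}\|\sigma_F(z)\|$ decay exponentially in $\operatorname{dist}(0,F)$.

Fix a point $x_*$ in the interior of $F_*$, to be chosen later. Let $H:=\prod_{m\in\N}[-2^{m+1},2^{m+1}]$. For $h\in H$ and $F\in\mathcal F$ define a signed measure $\beta_F^h$ on $F\cap\mathcal V$ as follows:
\begin{itemize}
\item $\beta^h_{R_m}:=\gamma_m(2^{m+2}\chi_m^+-h_m\chi_m)$, where $\chi_m^+$ is the positive part of $\chi_m$;
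\item $\beta^h_{F_*}$ is a fixed measure with barycenter $x_*$ and mass at least $B_{F_*}$ at each vertex;
\item for all other $F$, $\beta^h_F$ has mass $B_F$ at each point of $F\cap\mathcal V$.
\end{itemize}
The mass $M_F>0$ and the barycenter $x_F$ of $\beta_F^h$ do not depend on $h$. Since only tips were deleted, $F\cap\mathcal V$ is not contained in an edge, and $x_F$ is an interior point of $F$. Put
\begin{gather*}
\mu^0:=\sum_{F\in\mathcal F}M_F\delta_{x_F},\qquad\nu^h:=\sum_{F\in\mathcal F}\beta_F^h,\qquad\pi^{h,z}:=\sum_{F\in\mathcal F}\delta_{x_F}\otimes\big(\beta_F^h+\sigma_F(z)\big),\\
\Gamma^0:=\{(x_F,v):F\in\mathcal F,\ v\in F\cap\mathcal V\}.
\end{gather*}
For any real sequence $h$ let
\[K(h):=\{z\in\R^\N:\br{a_m,z}\le h_m\text{ for all }m\}.\]

\begin{proposition}\label{prop:lattice}
The set $\Gamma^0$ is rigid. If $h\in H$ and $\emptyset\ne K(h)\subseteq Q$, then $z\mapsto\pi^{h,z}$ is an affine bijection from $K(h)$ onto $\Pi_M(\mu^0,\nu^h)$. If moreover $\br{a_m,z}<h_m$ for all $m$, then $\pi^{h,z}$ charges every point of $\Gamma^0$.
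\end{proposition}

\begin{proof}
Let $g$ be one of the countably many convex Lipschitz functions $|y_1-6i|$, $|y_2-6i|$, $(|y-6p|_1-4)^+$. Each is affine on every cell. The functions
\[\theta_g(x_F,y):=g(y)-g(x_F)-\nabla g(x_F)\cdot(y-x_F)\]
are non-negative, and they all vanish iff $y\in F$.

Let $\alpha,\alpha'$ be finite non-negative measures with finite first moments, equal marginals and equal conditional barycenters. Suppose that $\alpha$ is concentrated on $\Gamma^0$. Then $\alpha'(\theta_g)=\alpha(\theta_g)=0$ for all $g$, so $\alpha'$ is concentrated on $\Gamma^0$ too. By \eqref{eq:allex},
\begin{equation}\label{eq:diff}
\alpha'-\alpha=\sum_{F\in\mathcal F}\delta_{x_F}\otimes\sigma_F(z)\quad\text{for some }z\in\R^\N.
\end{equation}
If $\alpha$ is finitely supported, \eqref{eq:readout} gives $\br{a_m,z}=0$ for all large $m$. As each integer vector occurs infinitely often, $z=0$. Hence $\Gamma^0$ is rigid.

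If $\chi_m(\{v\})=-1$, the weight of $\pi^{h,z}$ at $(x_{R_m},v)$ is
\begin{equation}\label{eq:slack}
\gamma_m\big(h_m-\br{a_m,z}\big).
\end{equation}
For $(h,z)\in H\times Q$ all its other weights on $\Gamma^0$ are strictly positive. This follows from the choice of $B_F$ and from $2^{m+2}-h_m+\br{a_m,z}\ge2^m$. Therefore $\pi^{h,z}\in\Pi_M(\mu^0,\nu^h)$ for $z\in K(h)$, and the last assertion holds.

Now apply \eqref{eq:diff} with $\alpha$ equal to one of these couplings. It shows that every element of $\Pi_M(\mu^0,\nu^h)$ equals $\pi^{h,z}$ for some $z\in\R^\N$. By \eqref{eq:slack}, this $z$ is unique and lies in $K(h)$.
\end{proof}

It remains to make the supports bounded and to match the cost. For the first task we use a projective map, which for martingales is a change of num\'eraire; cf.\ \cite{CLM17,BHP26}.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
\emph{Step 1: bounded supports.} Let $A\colon\R^2\to\R^d$ be given by Lemma \ref{lem:cost} for $P=F_*$. For $\epsilon>0$ put
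\[\lambda(y):=1+\epsilon(y_1+y_2),\qquad\Psi(y):=A\big(y/\lambda(y)\big).\]
On $\R_+^2$ the map $\Psi$ is injective and bounded. Fix $\epsilon$ so small that the continuous function
\begin{equation}\label{eq:nonconst}
x\mapsto\int c(\Psi x,\Psi y)\lambda(y)\,\chi_{F_*}(dy)
\end{equation}
is still non-constant on the interior of $F_*$. For measures $\rho$ on $\R_+^2$ and $\pi$ on $\R_+^2\times\R_+^2$ write
\[\hat\rho:=\Psi_\#(\lambda\rho),\qquad\hat\pi:=(\Psi\times\Psi)_\#\big(\lambda(y)\,\pi(dx,dy)\big).\]

Let $\rho$ be a signed measure with finite first moment. Then $\hat\rho$ is balanced iff $\int\lambda\,d\rho=0$ and $\int y\,\rho(dy)=0$, that is, iff $\rho$ is balanced. Applying this to $\rho=\pi(\{x_F\}\times\cdot)-M_F\delta_{x_F}$ shows that $\pi\mapsto\hat\pi$ is a bijection from $\Pi_M(\mu^0,\nu^h)$ onto $\Pi_M(\hat\mu^0,\hat\nu^h)$. Applying it to differences of competitors shows that $\Gamma:=(\Psi\times\Psi)(\Gamma^0)$ is rigid. Since all weights decay exponentially, $(h,z)\mapsto\hat\pi^{h,z}$ is continuous in total variation on $H\times Q$.

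\emph{Step 2: the cost.} We can write
\begin{equation}\label{eq:cost}
\hat\pi^{h,z}(c)=\kappa_0+L(h)+\Lambda(z).
\end{equation}
Here $L(h)=\sum_mL_mh_m$ with $|L_m|=O(m8^{-m})$, and $L$ does not depend on $x_*$. The functional $\Lambda$ is linear on $\ell^\infty$ and continuous on multiples of $Q$.

Let $u:=(1,0,0,\dots)$ and $\bar a:=(\br{a_m,u})_{m\in\N}$. By \eqref{eq:readout}, $\Lambda(u)$ is $\frac3{64}$ times the value of \eqref{eq:nonconst} at $x_*$, plus a term independent of $x_*$. It therefore takes infinitely many values as $x_*$ varies. We fix $x_*$ such that
\[\Lambda(u)\ne0\qquad\text{and}\qquad\Lambda(u)+L(\bar a)\ne0.\]
From now on we divide all measures with a hat, as well as $\kappa_0,L,\Lambda$, by the mass of $\hat\mu^0$, keeping the notation. Set $\mu:=\hat\mu^0$.

\emph{Step 3: the convex sets.} It suffices to prove (b), since (a) is the case of a single point. As $K$ is compact and metrizable, there are continuous affine functions $f_2,f_3,\dots\colon K\to[-1,1]$ which separate points. Put
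\[\iota_0:=(0,f_2,f_3,\dots),\qquad\iota:=\iota_0+\frac{\phi-\Lambda\circ\iota_0}{\Lambda(u)}\,u.\]
Then $\iota$ is a continuous affine injection into a multiple of $Q$, and $\Lambda\circ\iota=\phi$. Define
\[h_m(t):=\frac1m+\max\big\{\br{a_m,\iota(k)}-m\operatorname{dist}(t,t'):t'\in T,\ k\in K_{t'}\big\}.\]
Each $h_m$ is continuous, $\sup_t|h_m(t)|=O(2^m)$, and $h_m(t)>\br{a_m,\iota(k)}$ for $k\in K_t$.

Fix an integer vector $a$ and let $m\to\infty$ along the indices with $a_m=a$. Since $\{(t',k):k\in K_{t'}\}$ is compact, $h_m(t)$ tends to $\max_{K_t}\br{a,\iota}$. So each $z\in K(h(t))$ satisfies $\br{a,z}\le\max_{K_t}\br{a,\iota}$. By homogeneity and continuity this extends to all finitely supported real $a$. The Hahn--Banach theorem in $\R^\N$ now gives $K(h(t))=\iota(K_t)$.

Finally we cancel the term $L(h)$ by a translation. The function
\[\zeta(t):=-\frac{L(h(t))}{\Lambda(u)+L(\bar a)}\]
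is continuous. Put
\[h'(t):=\kappa_1\big(h(t)+\zeta(t)\bar a\big),\qquad z_t(k):=\kappa_1\big(\iota(k)+\zeta(t)u\big).\]
For small $\kappa_1>0$ we have $h'(t)\in H$ and $K(h'(t))=z_t(K_t)\subseteq Q$ for all $t$. Let $\nu_t:=\hat\nu^{h'(t)}$ and $\Phi_t(k):=\hat\pi^{h'(t),z_t(k)}$.

By Proposition \ref{prop:lattice} and Step 1, $\Phi_t$ is an affine bijection onto $\Pi_M(\mu,\nu_t)$, its values charge every point of $\Gamma$, and the continuity assertions hold. As $K_t$ is compact, $\Phi_t$ is a homeomorphism, both for total variation and for the weak topology. Lastly, \eqref{eq:cost} and the choice of $\zeta$ give \eqref{eq:univ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
For (a) take $K=[\inf g,\sup g]$, $K_t=[g(t),\sup g]$ and $\phi(k)=k$. For (b) take $K=[0,1]$ and $\phi(k)=k$.

For (c) we keep the notation of the preceding proof. Let $1\ge\eta_m\downarrow0$, $h_m:=\eta_m|a_m|_1$ and $\nu:=\hat\nu^h$. Then $K(h)=\{0\}$, so $V_c(\mu,\nu)=\hat\pi^{h,0}(c)$. For $N\in\N$ put $h_m^N:=\max(\eta_m,\eta_N)|a_m|_1$, so that $K(h^N)=\eta_NQ$. Choose $z^N=\pm\eta_Nu$ with $\Lambda(z^N)=-\eta_N|\Lambda(u)|$.

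The measure $\hat\pi^{h^N,z^N}$ is a martingale coupling with first marginal $\mu$. The signed measure $\hat\pi^{h,z^N}$ has marginals $\mu,\nu$ and cost $V_c(\mu,\nu)-\eta_N|\Lambda(u)|$. Their distance in total variation is at most a constant times $\eta_N\sum_{m>N}m4^{-m}$.

Changing the second coordinate of $\hat\pi^{h^N,z^N}$ by a maximal coupling, we obtain an element of $\Pi(\mu,\nu)$. Since the supports are bounded, it violates the martingale constraint by at most $C2^{-N}$, and its cost is at most
\[V_c(\mu,\nu)-\eta_N|\Lambda(u)|+C\eta_N2^{-N}.\]
Here $C$ depends neither on $N$ nor on $(\eta_m)$. Thus $V_c(\mu,\nu)-V_c^\epsilon(\mu,\nu)\ge\eta_N|\Lambda(u)|/2$ whenever $N$ is large and $C2^{-N}\le\epsilon\le C2^{1-N}$. It remains to take $\eta_N:=\min\{1,2\omega(C2^{1-N})/|\Lambda(u)|\}$.
\end{proof}

\section{On smooth marginals}\label{sec:smooth}

In Section \ref{sec:univ} the cells were enforced by Lipschitz convex functions, so no coupling could leave them. We now use cells which are enforced only by a convex function of very fast growth.

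For $k\in\Z$ let $n_k:=e_1$ if $k$ is odd and $n_k:=e_2$ if $k$ is even. Put
\[\br k:=|k|+3,\qquad t_k:=\frac k{1+|k|},\qquad w_k:=\min(1,2^{2-|k|}),\qquad m_k:=4\br k^2w_k.\]
Then $\frac12\le w_k/w_{k-1}\le2$, and the gaps between $t_{k-2},\dots,t_{k+1}$ are at least $\br k^{-2}$. Below, $C$ denotes constants independent of $k$ and of the parameter $\epsilon$.

Define affine functions on $\R^2$ by $\ell_0:=0$ and
\[\ell_{k+1}-\ell_k=g_k,\qquad g_k(y):=(n_k\cdot y-t_k)/w_k.\]
On $(-1,1)^2$ the convex function $f:=\sup_k\ell_k$ is locally a maximum of finitely many $\ell_k$. The sets
\[G_k:=\{y\in(-1,1)^2:\ell_k(y)>\ell_j(y)\text{ for all }j\ne k\}\]
are open, convex and disjoint. Consider the points
\[p_k:=t_{k-1}n_{k-1}+t_kn_k,\qquad q_k:=p_k+\frac{w_kn_k-w_{k-1}n_{k-1}}{m_k},\qquad o_k:=\frac{p_k+p_{k+1}}2.\]
The $p_k$ are the corners of a staircase, with $p_{k+1}-p_k=(t_{k+1}-t_{k-1})n_{k+1}$.

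At $p_k$ and $q_k$ we have $g_i>0$ for $i\le k-2$ and $g_i<0$ for $i\ge k+1$. The pair $(g_{k-1},g_k)$ equals $(0,0)$ at $p_k$ and $(-1/m_k,1/m_k)$ at $q_k$. At $o_k$, the sign of $g_i$ is that of $k-i$. Hence $\ell_j$ is maximal exactly for $j\in\{k-1,k,k+1\}$ at $p_k$, for $j\in\{k-1,k+1\}$ at $q_k$, and for $j\in\{k,k+1\}$ at $o_k$. Among all these points, those where $\ell_k$ is maximal form the set
\[\mathcal V_k:=\{p_{k-1},p_k,p_{k+1},q_{k-1},q_{k+1},o_{k-1},o_k\}.\]
At $v\in\mathcal V_k$ each non-zero number $n_i\cdot v-t_i$ has modulus at least $\br k^{-2}/C$. The non-zero signs of the $g_i$ therefore persist nearby, and
\begin{equation}\label{eq:local}
\text{within distance $\br k^{-2}/C$ of $v\in\mathcal V_k$, only the $\ell_j$ with $v\in\mathcal V_j$ can be maximal.}
\end{equation}

Part (i) of the next lemma provides an exchange of mass along the whole chain. Part (ii) is a form of an expansive motion, cf.\ \cite{CDR03}, and will serve to pull the cells apart.

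\begin{lemma}\label{lem:chain}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There are balanced measures $\sigma_k$ on $\mathcal V_k$ with $\sum_k\sigma_k=0$ and $\|\sigma_k\|\le C\br k^2w_k$. Moreover $\sigma_0$ is a non-zero multiple of $\chi_P$ for a non-degenerate parallelogram $P$.
\item There are vectors $u_{k,v}\in\R^2$, $v\in\mathcal V_k$, with $|u_{k,v}|\le C\br kw_k$,
\[\sum_{v\in\mathcal V_k}u_{k,v}=0\quad\text{for each }k,\qquad\sum_{k:\,v\in\mathcal V_k}u_{k,v}=0\quad\text{for each }v,\]
and $\nabla(\ell_k-\ell_j)\cdot u_{k,v}=1$ whenever $j\ne k$ and $v\in\mathcal V_j\cap\mathcal V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure
\[\tau_k:=m_k(\delta_{q_k}-\delta_{p_k})+m_{k+1}(\delta_{q_{k+1}}-\delta_{p_{k+1}})-\frac{w_{k+1}-w_{k-1}}{t_{k+1}-t_{k-1}}(\delta_{p_{k+1}}-\delta_{p_k})\]
is balanced, because $n_{k+1}=n_{k-1}$. Put $\sigma_k:=\tau_k-\tau_{k-1}$. The mass at $q_k$ cancels, and the sum over $k$ telescopes. Since $w_k=1$ for $|k|\le2$, we have
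\[\sigma_0=m_1(\delta_{q_1}-\delta_{p_1}-\delta_{q_{-1}}+\delta_{p_{-1}}).\]
Here $q_1-p_1=q_{-1}-p_{-1}=(1,-1)/m_1$ and $p_1-p_{-1}=(1,\frac23)$, so these four points span a non-degenerate parallelogram.

(ii) Let $r_k:=(4k+1)w_kn_k-4kw_{k-1}n_{k-1}$ and $s_k:=-r_k-r_{k+1}-2w_kn_k$. Then
\[\nabla(g_{k-1}+g_k)\cdot r_k=1,\qquad\nabla g_k\cdot s_k=-(4k+1)+4(k+1)-2=1.\]
Define
\begin{gather*}
u_{k-1,p_k}:=-w_{k-1}n_{k-1},\qquad u_{k,p_k}:=w_{k-1}n_{k-1}-w_kn_k,\qquad u_{k+1,p_k}:=w_kn_k,\\
u_{k+1,q_k}:=r_k,\qquad u_{k-1,q_k}:=-r_k,\qquad u_{k+1,o_k}:=s_k,\qquad u_{k,o_k}:=-s_k.
\end{gather*}
The bound, the sums for fixed $v$ and the gradient condition follow directly. For fixed $k$ the sum is
\[2w_{k-1}n_{k-1}-2w_kn_k+r_{k-1}-r_{k+1}+s_{k-1}-s_k=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Clearly (a) implies (b) and (c). Let $c$ be non-trivial. We work with finite measures, which can be normalized at the end.

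Take $A$ from Lemma \ref{lem:cost} for the parallelogram $P$ of Lemma \ref{lem:chain}. After an affine change of coordinates in $\R^d$, we may assume that $A$ is the inclusion of $\R^2$ as $\R^2\times\{0\}$. We regard $f$ and $\ell_k$ as functions on $\R^d$ of the first two coordinates, and write $G_k$ for $G_k\times\R^{d-2}$.

\emph{Step 1: two atomic couplings.} For $k\ne0$ and $v\in\mathcal V_k$ put $b_{k,v}:=M\br k^3w_k$, where $M$ is so large that $b_{k,v}\ge\|\sigma_k\|$. Let $x_k$ be the barycenter of $\beta_k:=\sum_vb_{k,v}\delta_v$. By the choice of $A$, there is $x_0$ in the interior of $P$ with
\[\kappa:=\Big|\sum_{k\in\Z}\int c(x_k,y)\,\sigma_k(dy)\Big|>0.\]
As $x_0$ is interior to the convex hull of $\mathcal V_0$, we can choose weights $b_{0,v}\ge\|\sigma_0\|$ such that $\beta_0:=\sum_vb_{0,v}\delta_v$ has barycenter $x_0$. For a suitable sign,
\[\eta:=\sum_k\delta_{x_k}\otimes\beta_k\qquad\text{and}\qquad\eta':=\sum_k\delta_{x_k}\otimes(\beta_k\pm\sigma_k)\]
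are martingale couplings with the same marginals and $\eta'(c)=\eta(c)-\kappa$.

\emph{Step 2: separating and smoothing.} For small $\epsilon>0$ put
\[y_{k,v}:=v+\epsilon\,u_{k,v}/b_{k,v}.\]
Then $|y_{k,v}-v|\le C\epsilon\br k^{-2}$. For $j\ne k$ with $v\in\mathcal V_j$ we have $(\ell_k-\ell_j)(y_{k,v})=\epsilon/b_{k,v}$ and $|\nabla(\ell_k-\ell_j)|\le C/w_k$. By \eqref{eq:local} there is a constant $C_0$ such that, for all small $\epsilon$ and all $k,v$, the closed ball of radius
\[R_k:=\epsilon\br k^{-3}/C_0\]
around $y_{k,v}$ lies in $G_k$. Since $\sum_vu_{k,v}=0$, the point $x_k$ is the barycenter of $\sum_vb_{k,v}\delta_{y_{k,v}}$. By convexity, the closed ball of radius $R_k$ around $x_k$ also lies in $G_k$.

Fix a centered random vector $\xi$ with smooth density supported in the unit ball of $\R^d$. Let $\rho_{y,R}$ be the law of $y+R\xi$. It increases in convex order with $R$. Define
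\[\mu_k:=\|\beta_k\|\,\rho_{x_k,R_k/8},\qquad\nu_k:=\sum_{v\in\mathcal V_k}b_{k,v}\,\rho_{y_{k,v},R_k},\qquad\mu:=\sum_k\mu_k,\qquad\nu:=\sum_k\nu_k.\]
The measures $\mu_k,\nu_k$ are in convex order and have compact supports in $G_k$. Their masses decay exponentially in $|k|$, while $R_k$ decays polynomially. Hence both series of densities converge uniformly with all derivatives, and $\mu,\nu$ have $C_c^\infty$ densities.

\emph{Step 3: a cheap coupling.} Let $(X,Y)$ be distributed according to the normalization of $\eta'$. Given $X$ and $Y=v$, draw $J=j$ with probability proportional to $b_{j,v}$, among the $j$ with $v\in\mathcal V_j$. Put $Y':=y_{J,Y}$. Since $\sum_ju_{j,v}=0$, we have $\E[Y'\mid X,Y]=Y$. Since the second marginal of $\eta'$ is $\sum_j\beta_j$, the law of $(J,Y)$ is proportional to $(b_{j,v})$.

If $X=x_k$, then $|J-k|\le2$, so $R_J\ge R_k/8$. Given $(X,Y,J)$, we can thus draw a martingale pair $(Z,Z')$ with laws $\rho_{0,R_k/8}$ and $\rho_{0,R_J}$. Given $X$, the variable $Z$ is independent of $(Y,J)$. Therefore $(X+Z,Y'+Z')$ is a martingale, and its marginals are the normalizations of $\mu$ and $\nu$. It lies within distance $C\epsilon$ of $(X,Y)$. Consequently
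\[V_c(\mu,\nu)\le\eta(c)-\kappa+o(1)\qquad\text{as }\epsilon\to0.\]

\emph{Step 4: an expensive monotone coupling.} Let $\pi_k$ be optimal in $\Pi_M(\mu_k,\nu_k)$ and put $\pi:=\sum_k\pi_k\in\Pi_M(\mu,\nu)$. The measure $\mu_k$ lives within distance $C\epsilon$ of the single point $x_k$, and $\nu_k$ arises from $\beta_k$ by moving mass at most $C\epsilon$. As $c$ is uniformly continuous on bounded sets, $\pi(c)=\eta(c)+o(1)$. We fix $\epsilon$ so small that $\pi(c)>V_c(\mu,\nu)$.

For $x\in G_k$ and $y\in\bigcup_jG_j$ put $\theta(x,y):=f(y)-\ell_k(y)$. This is non-negative and vanishes iff $y\in G_k$. Let $\alpha$ be a finite measure concentrated on finitely many of the sets $\operatorname{supp}\mu_k\times\operatorname{supp}\nu_k$. Let $\alpha'$ have the same marginals and conditional barycenters. Then $\alpha'(\theta)=\alpha(\theta)=0$, so $\alpha'$ is concentrated on $\bigcup_kG_k\times G_k$. Thus the restrictions of $\alpha$ and $\alpha'$ to each $G_k\times G_k$ have the same marginals and conditional barycenters. We use this twice.

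First, by \cite[Theorem 1.4]{BG19}, the optimizer $\pi_k$ is concentrated on a $c$-monotone set $\Gamma_k\subseteq\operatorname{supp}\mu_k\times\operatorname{supp}\nu_k$. By the observation above, $\bigcup_k\Gamma_k$ is $c$-monotone. So $\pi$ is $c$-monotone and not optimal, and (b) fails.

Second, $\sum_{|k|\le n}\pi_k$ is optimal between its marginals $\mu^n,\nu^n$. Their densities converge to those of $\mu,\nu$ with all derivatives, but $V_c(\mu^n,\nu^n)\to\pi(c)>V_c(\mu,\nu)$. So (c) fails.
\end{proof}

\section{On monotonicity in weak transport}\label{sec:wot}

We use the sampling argument of \cite{Be15} and \cite[Theorem 2.2]{BP22}. The change is that we take expectations and use exchangeability, so that no modulus of continuity is needed.

\begin{proof}[Proof of Theorem \ref{thm:wot}]
Let $\pi'\in\Pi(\mu,\nu)$ and let $X_1,X_2,\dots$ be independent with law $\mu$. Put $p_n:=\pi_{X_n}$ and $q_n:=\pi'_{X_n}$, and let $\bar p_N,\bar q_N$ be their averages over $n\le N$. By the law of large numbers, both averages converge to $\nu$ in $\mathcal W_r$ almost surely. Their $r$-th moments are averages of integrable i.i.d.\ variables, hence uniformly integrable. Therefore $\E[\mathcal W_r(\bar q_N,\bar p_N)^r]\to0$.

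Choose a $\mathcal W_r$-optimal coupling of $\bar q_N$ and $\bar p_N$ as a measurable function of this pair \cite[Corollary 5.22]{Vi09}. Let $\kappa^N_y$ be a jointly measurable disintegration with respect to its first marginal, and set $q_n^N:=\int\kappa_y^N\,q_n(dy)$. Then
\[\sum_{n\le N}q_n^N=\sum_{n\le N}p_n,\qquad\frac1N\sum_{n\le N}\mathcal W_r(q_n,q_n^N)^r\le\mathcal W_r(\bar q_N,\bar p_N)^r.\]
By symmetry the pairs $(X_n,q_n^N)$, $n\le N$, have the same law. It follows that $\E[q_1^N]=\nu$ and that $q_1^N\to q_1$ in probability. By $C$-monotonicity it also follows that
\[\E[C(X_1,p_1)]\le\E[C(X_1,q_1^N)].\]

By upper semicontinuity, $(C(X_1,q_1^N)-C(X_1,q_1))^+\to0$ in probability. These variables are bounded by $a(X_1)+q_1^N(b)$. Jensen's inequality gives $\E[(q_1^N(b)-R)^+]\le\nu((b-R)^+)$ for all $R$, so they are uniformly integrable. Letting $N\to\infty$ yields $\E[C(X_1,p_1)]\le\E[C(X_1,q_1)]$, which is the claim.
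\end{proof}

\section{Epilogue}\label{sec:epi}

In classical transport, a cyclically monotone plan of finite cost is optimal for every Borel cost with values in $[0,\infty)$ \cite{BGMS09}. In weak transport a bound such as the one in Theorem \ref{thm:wot} is needed, even for continuous convex costs.

\begin{example}\label{ex:wot}
Let $X=Y=\{0,1,2,\dots\}$, $\mu(\{n\})=\nu(\{n\})=2^{-n-1}$ and $u(n):=2^{n+1}-2$. The cost
\[C(x,p):=\Big(1+u(x)-\int u\big(\min(y,x+1)\big)\,p(dy)\Big)^+\]
is finite, jointly continuous and convex in $p$. The identity coupling has cost $1$. It is $C$-monotone, since $\sum_{i=1}^Nq_i=\sum_{i=1}^N\delta_{x_i}$ implies
\[\sum_{i=1}^NC(x_i,q_i)\ge\sum_{i=1}^N\big(1+u(x_i)-q_i(u)\big)=N.\]
But $\pi_x:=\frac12(\delta_0+\delta_{x+1})$ defines an element of $\Pi(\mu,\nu)$ with cost $0$.
\end{example}

Theorems \ref{thm:univ} and \ref{thm:smooth} show which hypotheses can support a theory of \eqref{MOT} for $d\ge2$. Neither the choice of a non-trivial continuous cost nor smoothness of the densities gives stability or sufficiency of monotonicity. Assumptions on how $\mu$ and $\nu$ are placed relative to each other, as in \cite{BHP26,Er26,MW26}, cannot be replaced by conditions of these two kinds.

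The pairs in Theorem \ref{thm:univ} are atomic and reducible, and we make no claim about irreducibility of the pairs in Theorem \ref{thm:smooth}. We do not know whether every bounded lower semicontinuous function arises as a value function along a family of irreducible pairs with smooth densities.

\section{Appendix}

The following lemma was used in Sections \ref{sec:univ} and \ref{sec:smooth}. It is the only place where non-triviality of the cost enters.

\begin{lemma}\label{lem:cost}
Let $d\ge2$, let $c$ be continuous and non-trivial, and let $P\subseteq\R^2$ be a non-degenerate parallelogram. There is an injective affine map $A\colon\R^2\to\R^d$ such that $x\mapsto\int c(Ax,Ay)\,\chi_P(dy)$ is not constant on the interior of $P$.
\end{lemma}

\begin{proof}
Suppose that the function is constant on the interior of $P$, hence on $P$, for every $A$. Let $y\in\R^d$ and let $u,v$ be linearly independent. Map $P$ onto the parallelogram with vertices $y\pm u$, $y\pm v$, and compare its points $y$ and $y+u$. For $g:=c(y+u,\cdot)-c(y,\cdot)$ this gives
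\[g(y+v)+g(y-v)=g(y+u)+g(y-u).\]
By continuity the identity holds for all $u,v$. Taking $v=0$ shows that the right-hand side equals $2g(y)$.

Since $x=y+u$ is arbitrary, the second difference $c(x,y+v)+c(x,y-v)-2c(x,y)$ does not depend on $x$. Hence $c(x,\cdot)-c(0,\cdot)$ is continuous and midpoint affine, and so it is affine. Its coefficients depend continuously on $x$. Thus $c$ is trivial, a contradiction.
\end{proof}

\end{document}
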